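\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\qed\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}_P}
\newcommand{\RD}{\mathcal{R}_{L,D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pbox}{\mathcal{P}_{\mathrm{box}}}
\newcommand{\Ptube}{\mathcal{P}_{\mathrm{tube}}}
\newcommand{\Plip}{\mathcal{P}_{\mathrm{Lip}}}
\newcommand{\eins}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Classification Rates under Refined Margin Conditions}
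\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal learning rates for binary classification under the margin conditions of Blaschzyk and Steinwart, which are described by a margin exponent $\alpha$, a margin-noise exponent $\beta$, and an exponent $\gamma$ that ties the noise to the distance to the decision boundary. First, we find the exact order of the worst-case risk of the histogram rule for every cell width. This improves the rate of Blaschzyk and Steinwart for all $\gamma>0$. Second, we show that a dyadic tree with a truncated square root penalty attains the minimax rate for all $\alpha,\beta,\gamma$ under a box-counting condition on the decision boundary. The rule needs no knowledge of the exponents and loses no logarithmic factor. The minimax rate changes its form at $\alpha=d-1$, and for $\beta<\alpha+\gamma$ it is polynomially faster than the rates known for localized support vector machines. The lower bounds persist for boundaries that are Lipschitz graphs, except that a factor $\sqrt{\log n}$ remains open there if $\alpha=d-1$ and $\beta<\alpha+\gamma$.
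\end{abstract}

\tableofcontents

\section{Introduction}

Binary classification asks for a rule that predicts a label $y\in Y:=\{-1,1\}$ from an input $x\in X\subset\mathbb{R}^d$, when all that is known about the distribution $P$ of $(x,y)$ is an i.i.d.\ sample $D:=((x_1,y_1),\dots,(x_n,y_n))$. The speed at which such a rule can approach the Bayes risk depends on the shape of the decision boundary, on the mass near it, and on the noise in the labels.

Rates for plug-in rules and adaptive partitions under the noise condition of \cite{MaTs99} were obtained in \cite{AuTs07,KoKr07,BCDD14}, and we refer to \cite{DGL96} for the classical methods. Conditions that involve the distance to the decision boundary are used for support vector machines (SVMs) in \cite[Chapter 8]{StCh08} and for neural networks in \cite{KOK21}. Blaschzyk and Steinwart \cite{BlSt18} combined three such conditions, with exponents $\alpha$, $\beta$ and $\gamma$, and proved that for a rectifiable boundary the histogram rule can outperform the rates known for SVMs. They later obtained faster rates for localized SVMs \cite{BlSt22}. Lower bounds under a margin exponent were proved in \cite{GaPe25} for noise-free labels. We are not aware of matching bounds for noisy labels, either for the histogram rule or in the minimax sense.

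In this paper we provide both. There is no loss in assuming $\alpha\le\beta\le\alpha+\gamma$. We show that, under a box-counting condition which is weaker than the geometric assumption of \cite{BlSt18}, the minimax rate is
\begin{equation}\label{eq:main}
r_n=\begin{cases}
n^{-\frac{\beta}{2\beta-\alpha+d-1}} & \text{if }\alpha<d-1,\\[2pt]
n^{-1/2}\log n & \text{if }\alpha=d-1\text{ and }\beta<\alpha+\gamma,\\[2pt]
n^{-\frac{\alpha+\gamma}{\alpha+2\gamma+d-1}} & \text{otherwise.}
\end{cases}
\end{equation}
Thus $\gamma$ is irrelevant for $\alpha<d-1$, and $\beta$ is irrelevant for $\alpha>d-1$. In the first and the third case, \eqref{eq:main} is also the minimax rate under the geometric assumption of \cite{BlSt18}, and even for Lipschitz graphs. In the second case we determine the rate for these smaller classes only up to a factor $\sqrt{\log n}$. The histogram rule attains the minimax rate if and only if $\gamma>1$ and $\beta=\alpha+\gamma$.

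For the histogram rule we replace the splitting of $X$ into a near and a far region, introduced in \cite{BlSt18}, by a decomposition into dyadic layers. To reach \eqref{eq:main} we use a dyadic tree in which splitting a cube with $N$ sample points costs a multiple of $\min\{u,\sqrt N\}$. This interpolates between the square root penalty of Scott and Nowak \cite{ScNo06} and the constant cost per leaf studied by Blanchard et al.\ \cite{BSRM07}. Our main tool is a distribution-free oracle inequality for this rule that contains no logarithm.

Section \ref{sec:ass} collects the assumptions. The results are stated in Section \ref{sec:main} and compared with earlier rates in Section \ref{sec:comp}. Section \ref{sec:proofs} and the appendix contain the proofs.

\section{General Assumptions}\label{sec:ass}

Throughout, $d\ge2$, $X:=[-1,1]^d$, distances and balls refer to the supremum norm, $\lambda^d$ is the Lebesgue measure, and $\sign 0:=1$. Let $L$ be the classification loss. For $f\colon X\to Y$ we write $\mathcal{R}_{L,P}(f):=P(f(x)\ne y)$ for the risk and $\RD(f):=\frac1n|\{i:f(x_i)\ne y_i\}|$ for the empirical risk. We fix a version $\eta(x)$ of $P(y=1|x)$ and put $g:=|2\eta-1|$. The function $f^*:=\sign(2\eta-1)$ minimizes the risk, and the excess risk is
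\[
\Ex(f):=\mathcal{R}_{L,P}(f)-\mathcal{R}_{L,P}(f^*)=\int_{\{f\ne f^*\}}g\,dP_X .
\]
Let $X_1$, $X_{-1}$ and $X_0$ be the sets on which $\eta>1/2$, $\eta<1/2$ and $\eta=1/2$. The distance to the decision boundary is $\Delta(x):=\dist(x,X_{\mp1})$ for $x\in X_{\pm1}$ and $\Delta(x):=0$ for $x\in X_0$.

For $c\ge1$, $\alpha,\gamma\in[0,\infty)$, $\beta\in(0,\infty)$ and $q\in[0,\infty]$ we consider the following conditions from \cite[Chapter 8]{StCh08} and \cite{BlSt18}:
\begin{align*}
\text{(ME)}&\quad P_X(\Delta\le t)\le ct^\alpha &&\text{for all }t>0,\\
\text{(MNE)}&\quad \textstyle\int_{\{\Delta\le t\}}g\,dP_X\le ct^\beta &&\text{for all }t>0,\\
\text{(LC)}&\quad \Delta^\gamma\le cg &&P_X\text{-almost surely},\\
\text{(NE)}&\quad P_X(g<t)\le ct^q &&\text{for all }t>0.
\end{align*}
They define the margin exponent, the margin-noise exponent, the lower control of the noise, and the noise exponent. Both (LC) for $\gamma=0$ and (NE) for $q=\infty$ mean that $g\ge1/c$ almost surely. We write $\theta:=q/(q+1)\in[0,1]$. The exponents are related as follows, cf.\ \cite[Chapter 8]{StCh08}.

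\begin{lemma}\label{lem:rel}
The following implications hold, with a new constant that depends only on $c$ and the exponents.
\begin{itemize}
\item[i)] (ME) with $\alpha>0$ implies (MNE) with exponent $\alpha$.
\item[ii)] (ME) with $\alpha>0$ and (LC) imply (NE) with $q=\alpha/\gamma$, that is, $\theta=\alpha/(\alpha+\gamma)$.
\item[iii)] (MNE) and (NE) imply (ME) with exponent $\theta\beta$.
\item[iv)] (ME) with $\alpha>0$, (LC), and (MNE) with $\beta>\gamma$ imply (ME) with exponent $\beta-\gamma$.
\end{itemize}
\end{lemma}

By i) and iv), if (ME) with $\alpha>0$, (MNE) and (LC) hold, we can increase $\beta$ or $\alpha$ until
\begin{equation}\label{eq:norm}
0<\alpha\le\beta\le\alpha+\gamma .
\end{equation}

We turn to the geometry of the boundary. With $\partial_X$ denoting the boundary relative to $X$, the tube condition reads
\[
\text{(TB)}\quad \emptyset\ne X_0=\partial_XX_1=\partial_XX_{-1}\quad\text{and}\quad\lambda^d(\Delta\le t)\le ct\quad\text{for all }t>0 .
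\]
In \cite{BlSt18} it is assumed that $X_0=\partial_XX_1=\partial_XX_{-1}$ is $(d-1)$-rectifiable with Hausdorff measure $\mathcal H^{d-1}(X_0)>0$. By \cite[Lemma 2.1]{BlSt18} there is then a $\delta^*>0$ with $\lambda^d(\Delta\le t)\le4\mathcal H^{d-1}(X_0)t$ for $t\le\delta^*$. Hence (TB) holds with $c=\max\{1,4\mathcal H^{d-1}(X_0),2^d/\delta^*\}$.

For the tree rule less is needed. The dyadic cubes of level $j\ge0$ are the $2^{jd}$ half-open cubes of side length $2^{1-j}$ that partition $X$, where the upper faces of $X$ are added to the adjacent cubes. We call a dyadic cube $Q$ \emph{mixed} if $P_X(Q\cap X_1)>0$ and $P_X(Q\cap X_{-1})>0$. By the definition of $\Delta$,
\begin{equation}\label{eq:mixed}
Q\subset\{\Delta\le2^{1-j}\}\quad\text{for every mixed cube $Q$ of level $j$.}
\end{equation}
For $m\in(0,d]$ the box-counting condition, a variant of the one in \cite{ScNo06}, is
\[
\text{(BC)}\quad\text{for every $j\ge0$ there are at most $c2^{jm}$ mixed cubes of level $j$.}
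\]

\begin{lemma}\label{lem:geo}
Assume (TB). Then $\Delta=\dist(\cdot,X_0)$, and (BC) holds with $m=d-1$. Moreover, in any partition of $\mathbb{R}^d$ into cubes of side length $s\in(0,1]$ and for any $t\ge s$, at most $2c\,8^d\,ts^{-d}$ cells meet $\{x\in X:\Delta(x)\le t\}$.
\end{lemma}

Given exponents with \eqref{eq:norm} and a constant $c\ge\max\{4^\beta,2^\gamma,2^{d+1}\}$, we define three classes
\[
\Plip\subset\Ptube\subset\Pbox .
\]
Each consists of distributions that have a version of $\eta$ satisfying (ME), (MNE) and (LC). In addition, we require (BC) with $m=d-1$ for $\Pbox$, and (TB) for $\Ptube$. For $\Plip$ we require (TB) and that $X_0$ is the graph of a $1$-Lipschitz function on $[-1,1]^{d-1}$. In particular, the distributions in $\Plip$ satisfy all assumptions of \cite{BlSt18}. As there, $P_X$ need not have a density.

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $m$, $c$ and the exponents.

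\section{Oracle Inequalities and Learning Rates}\label{sec:main}

We begin with the histogram rule. Given a partition of $\mathbb{R}^d$ into cubes of side length $s\in(0,1]$, it assigns to a cell $A$ the value $h_{D,s}:=\sign\sum_iy_i\eins_A(x_i)$. A cell at distance $t>s$ from the boundary contributes at most a multiple of $t^{-\gamma}/n$ to the expected excess risk, and at most a multiple of $ts^{-d}$ cells lie at distance about $t$. Summing $t^{1-\gamma}$ over dyadic $t$ leads to three cases. For $v\in(0,1]$ we define
\[
\Phi(v):=\begin{cases}
v&\text{if }\gamma<1,\\
v\log(e/v)&\text{if }\gamma=1,\\
v^{\frac{\alpha+\gamma}{\alpha+2\gamma-1}}&\text{if }\gamma>1,
\end{cases}
\]
and we put $\Phi(v):=1$ for $v>1$. Then $\Phi$ is non-decreasing, and $\Phi(\tau v)\le\tau\Phi(v)$ for $\tau\ge1$.

\begin{theorem}\label{thm:hist}
Let $n\ge1$ and fix a partition of $\mathbb{R}^d$ into cubes of side length $s\in(0,1]$.
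\begin{itemize}
\item[i)] Assume (ME) with $\alpha>0$, (MNE), (LC) and (TB). Then for all $\tau\ge1$ we have, with probability at least $1-e^{-\tau}$,
\[
\Ex(h_{D,s})\lesssim s^\beta+\Phi\Big(\frac{\tau}{s^dn}\Big).
\]
\item[ii)] For $\mathcal P=\Ptube$ and for $\mathcal P=\Plip$ we have
\[
\sup_{P\in\mathcal P}\E\,\Ex(h_{D,s})\asymp s^\beta+\Phi\Big(\frac{1}{s^dn}\Big).
\]
\end{itemize}
\end{theorem}

As in \cite{BlSt18}, the width can be chosen by training and validation. For $n\ge2$ let $D_1$ consist of the first $\lceil n/2\rceil$ observations and $D_2$ of the remaining ones, and let
\[
U_n:=\{2^k:k\in\mathbb{N}_0,\ 2^k\le n\}.
\]
The TV-HR returns a minimizer of $\mathcal R_{L,D_2}$ among the functions $h_{D_1,s}$ with $1/s\in U_n$.

\begin{corollary}\label{cor:hist}
Assume \eqref{eq:norm} and define $\rho_H$ by
\[
\frac1{\rho_H}:=1+\frac{(\gamma-1)_+}{\alpha+\gamma}+\frac d\beta .
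\]
Let $r^H_n:=n^{-\rho_H}$ if $\gamma\ne1$ and $r_n^H:=(\log n/n)^{\rho_H}$ if $\gamma=1$. Then for $n\ge2$
\[
\inf_{s\in(0,1]}\ \sup_{P\in\Ptube}\E\,\Ex(h_{D,s})\asymp r_n^H .
\]
For $P\in\Ptube$ and $\tau\ge1$, the excess risk of the TV-HR is $\lesssim\tau r_n^H$ with probability at least $1-5e^{-\tau}$.
\end{corollary}

The histogram rule spends most of its cells away from the boundary, and a tree avoids this. By a \emph{tree} we mean a finite set $T$ of dyadic cubes that contains the parent of each of its elements other than $X$. These are the cubes that are split. The leaves of $T$ are the children of its elements that do not belong to $T$, and the empty tree has the single leaf $X$. Let $\F_T$ be the set of all $f\colon X\to Y$ that are constant on each leaf. For $u\ge1$ and $N(Q):=|\{i:x_i\in Q\}|$ we put
\[
w(Q):=\min\Big\{u,\sqrt{\max\{N(Q),1\}}\Big\},\qquad
\pen_{D,u}(T):=\frac{3\cdot2^d}{n}\sum_{Q\in T}w(Q).
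\]
The \emph{tree rule} $f_{D,u}$ is the function in a pair $(T,f)$, $f\in\F_T$, that minimizes
\[
\RD(f)+\pen_{D,u}(T).
\]
Since $w\ge1$, only trees with $|T|\le n$ compete, so a minimizer exists. Ties are broken by a fixed enumeration. The objective is additive over the tree and can be minimized by bottom-up pruning as in \cite{Do97,ScNo06,BSRM07}.

The price for truncating the penalty at $u$ is paid on the set where $g<1/u$. We measure it by
\[
\omega_u:=(1/u-g)_+,\qquad W_P(u):=\int\omega_u\,dP_X\le u^{-1}P_X(g<1/u).
\]
Under (NE) this gives, for every $r\in(0,1]$,
\begin{equation}\label{eq:W}
W_P(u)\le r\quad\text{whenever}\quad u\ge cr^{\theta-1}.
\end{equation}

The next lemma is the key step. Its proof runs a recursion over the tree, of the kind used in context-tree weighting \cite{WST95}, for exponential moments whose scale $w(Q)$ changes from cube to cube. The recursion closes because $w$ can only decrease from a parent to a child.

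\begin{lemma}\label{lem:dev}
Let $P$ be any distribution on $X\times Y$, and let $n,u,\tau\ge1$. With probability at least $1-8e^{-\tau}$, all trees $T$ and all $f\in\F_T$ satisfy
\begin{equation}\label{eq:dev}
\frac14\Ex(f)\le\RD(f)-\RD(f^*)+\pen_{D,u}(T)+\frac1{2n}\sum_{i=1}^n\omega_u(x_i)+\frac{3\tau u}{2n}.
\end{equation}
\end{lemma}

Let $\pen_{P,u}(T)$ be defined like $\pen_{D,u}(T)$, with $nP_X(Q)$ in place of $N(Q)$.

\begin{theorem}\label{thm:oracle}
Let $P$ be any distribution on $X\times Y$, and let $n,u,\tau\ge1$. For every tree $T$ and every $f\in\F_T$ we have, with probability at least $1-11e^{-\tau}$,
\[
\Ex(f_{D,u})\le12\,\Ex(f)+16\tau\pen_{P,u}(T)+8W_P(u)+\frac{16\tau u}{n}.
\]
\end{theorem}

The \emph{training validation tree rule} $\hat f_D$ is a minimizer of $\mathcal R_{L,D_2}$ among the functions $f_{D_1,u}$ with $u\in U_n$. It depends on none of the parameters of $P$. Its rate is given by the following theorem, in which (LC) is replaced by the weaker condition (NE). By Lemma \ref{lem:rel} i) and iii), the assumption $\theta\beta\le\alpha\le\beta$ is only a normalization.

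\begin{theorem}\label{thm:rate}
Assume (ME), (MNE), (NE) and (BC) with $m\in(0,d]$ and $\theta\beta\le\alpha\le\beta$. If $\alpha>m$, assume that $q>0$. Define
\begin{equation}\label{eq:rn}
r_n:=\begin{cases}
n^{-\frac{\beta}{2\beta-\alpha+m}} & \text{if }\alpha<m,\\[2pt]
n^{-1/2}\log n & \text{if }\alpha=m>\theta\beta,\\[2pt]
n^{-\frac{\alpha}{(2-\theta)\alpha+\theta m}} & \text{otherwise.}
\end{cases}
\end{equation}
Then for all $n\ge2$ and $\tau\ge1$ we have $\Ex(\hat f_D)\lesssim\tau r_n$ with probability at least $1-15e^{-\tau}$. In particular, $\E\,\Ex(\hat f_D)\lesssim r_n$.
\end{theorem}

For $m=d-1$ and $\theta=\alpha/(\alpha+\gamma)$, the rate \eqref{eq:rn} is \eqref{eq:main}. Our last theorem shows that it cannot be improved. We write
\[
\mathfrak M_n(\mathcal P):=\inf_{D\mapsto f_D}\ \sup_{P\in\mathcal P}\E\,\Ex(f_D),
\]
where the infimum runs over all measurable learning methods.

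\begin{theorem}\label{thm:minimax}
Assume \eqref{eq:norm}, let $n\ge2$, and let $r_n$ be given by \eqref{eq:main}.
\begin{itemize}
\item[i)] We have $\mathfrak M_n(\Pbox)\asymp r_n$, and this order is attained by $\hat f_D$.
\item[ii)] If $\alpha\ne d-1$ or $\beta=\alpha+\gamma$, then also $\mathfrak M_n(\Plip)\asymp\mathfrak M_n(\Ptube)\asymp r_n$.
\item[iii)] If $\alpha=d-1$ and $\beta<\alpha+\gamma$, then
\[
\sqrt{\frac{\log n}{n}}\lesssim\mathfrak M_n(\Plip)\le\mathfrak M_n(\Ptube)\lesssim\frac{\log n}{\sqrt n}.
\]
\end{itemize}
\end{theorem}

In the critical case iii), about $\log n$ scales are equally hard. Our lower bound for $\Pbox$ uses all of them along the whole boundary, which produces a boundary of area up to order $\log n$. For $\Plip$ the scales have to share the boundary, and this costs the factor $\sqrt{\log n}$. We do not know the exact order of $\mathfrak M_n(\Plip)$ and $\mathfrak M_n(\Ptube)$ in this case.

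\section{Comparison of Rates}\label{sec:comp}

We assume \eqref{eq:norm} and describe a rate $n^{-\rho}$ by $1/\rho$, so that smaller values are better. The exponent $\rho^*$ in \eqref{eq:main} satisfies
\[
\frac1{\rho^*}=2+\max\Big\{\frac{d-1-\alpha}{\beta},\frac{d-1-\alpha}{\alpha+\gamma}\Big\}.
\]

First, we compare with the histogram rate of \cite[Theorem 3.6]{BlSt18}, whose exponent is given by
\[
\frac1{\rho_{BS}}=1+\frac{\gamma^2}{(1+\gamma)(\alpha+\gamma)}+\frac d\beta .
\]
Since $\gamma^2/(1+\gamma)>(\gamma-1)_+$ for $\gamma>0$, Corollary \ref{cor:hist} gives a strictly better exponent for the same rule whenever $\gamma>0$. For $\gamma=0$ it shows that the known rate is exact for this rule. Theorem \ref{thm:hist} also dispenses with the two restrictions on $s$ in \cite[Theorem 3.5]{BlSt18}.

Second, we consider localized SVMs. Under (MNE), (NE), (LC) and a rectifiable boundary, the main theorem of \cite{BlSt22} gives the rate $n^{-\rho_0+\epsilon}$ for every $\epsilon>0$, where
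\[
\frac1{\rho_0}=2-\theta+\frac{d-1}\beta ,
\]
provided that $\beta\ge(q+1)(1+(\gamma-d)_+)$. Otherwise it gives a slower rate. Tree bounds that depend only on the number of leaves, such as the one in \cite{XGT26}, also lead to $\rho_0$, up to logarithms, when applied to the tree in our proof of Theorem \ref{thm:rate}. Theorem \ref{thm:rate} with $\alpha=\theta\beta$ yields $n^{-\rho_0}$ without the $\epsilon$, without the proviso, and without (LC). On our classes we have $\theta=\alpha/(\alpha+\gamma)$ and
\[
\frac1{\rho_0}-\frac1{\rho^*}=\min\{\alpha,d-1\}\Big(\frac1\beta-\frac1{\alpha+\gamma}\Big),
\qquad
\frac1{\rho_H}-\frac1{\rho_0}=\frac1\beta-\frac{\min\{\gamma,1\}}{\alpha+\gamma}.
\]
So $\rho_0$ is optimal only for $\beta=\alpha+\gamma$. In view of the logarithm at $\gamma=1$, the histogram rule is optimal if and only if $\beta=\alpha+\gamma$ and $\gamma>1$. For example, $d=3$ and $\alpha=\beta=\gamma=4$ give
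\[
\rho_{BS}=\tfrac{20}{43}<\rho_H=\tfrac8{17}<\rho_0=\tfrac12<\rho^*=\tfrac47 .
\]

Third, for boundaries built from Lipschitz graphs and under (NE) and (ME) with $\alpha\ge1$, the networks of \cite{KOK21} learn with $1/\rho=2-\theta+(d-1)/\alpha$, up to logarithms. Theorem \ref{thm:rate} with $\beta=\alpha$ gives a strictly better exponent for all $0<q<\infty$ and removes the logarithms for $q=\infty$. The results of \cite{KOK21} also exploit higher smoothness of the boundary, which ours do not. For $\gamma=0$, the lower bound $n^{-\alpha/(\alpha+d-1)}$ in Theorem \ref{thm:minimax} agrees with the one proved in \cite{GaPe25} for Lipschitz boundaries, noise-free labels and $\alpha\ge1$.

Next, a bounded density and (TB) give (ME) with $\alpha=1$. Our exponent is then $\beta/(2\beta+d-2)$. This is the exponent that Scott and Nowak \cite{ScNo06} obtained, up to logarithms, for bounded densities, with $\beta$ in the role of their noise parameter. The square root in our penalty is their idea. The truncation at $u$ is what gives rates faster than $n^{-1/2}$ for $\alpha>d-1$.

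Finally, the gain over earlier rates is attributed in \cite{BlSt18} to condition (LC). Theorems \ref{thm:rate} and \ref{thm:minimax} show that the minimax rate on $\Pbox$ stays the same if (LC) is replaced by (NE) with $q=\alpha/\gamma$. For $\alpha<d-1$ it stays the same even if (LC) is dropped. For an optimal method it is thus irrelevant where the critical noise is located. We note that our lower bounds use discrete marginals and make no claim about subclasses with a bounded density or a smooth $\eta$.

\section{Proofs}\label{sec:proofs}

\begin{proofof}{Lemma \ref{lem:rel}}
Assertion i) follows from $g\le1$. For ii) and $\gamma>0$, (LC) gives $P_X(g<t)\le P_X(\Delta\le(ct)^{1/\gamma})\le c(ct)^{\alpha/\gamma}$, and the case $\gamma=0$ holds by definition. For iii) we put $\eps:=t^{(1-\theta)\beta}/c$ and obtain
\[
P_X(\Delta\le t)\le P_X(g<\eps)+\eps^{-1}ct^\beta\le(c+c^2)t^{\theta\beta}.
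\]
For iv), (LC) and (MNE) give $P_X(t/2<\Delta\le t)\le c^22^\gamma t^{\beta-\gamma}$. We sum this over $t,t/2,t/4,\dots$ and use that $P_X(\Delta=0)=0$ by (ME).
\end{proofof}

\begin{proofof}{Lemma \ref{lem:geo}}
The sets $X_1$ and $X_{-1}$ do not meet their boundary $X_0$, so they are relatively open. Hence every segment from $X_1$ to $X_{-1}$ meets $X_0$. Since $X_0$ lies in the closure of both sets, $\Delta=\dist(\cdot,X_0)$. In particular, $\Delta$ is $1$-Lipschitz and $\Delta\le2$. By \eqref{eq:mixed} there are at most $c2^{1-j}/2^{(1-j)d}\le c2^{j(d-1)}$ mixed cubes of level $j$.

For the last assertion we may assume $t\le2$. Take a maximal subset of $\{\Delta\le t\}$ with mutual distances greater than $t$. The balls of radius $t/2$ around its points are disjoint. Their intersections with $X$ have volume at least $(t/2)^d$ and lie in $\{\Delta\le2t\}$. So there are at most $2ct(t/2)^{-d}$ points. Every cell that meets $\{\Delta\le t\}$ lies in the ball of radius $2t$ around one of them, and such a ball contains at most $(4t/s)^d$ cells.
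\end{proofof}

\begin{proofof}{Theorem \ref{thm:hist}}
The first two parts prove i). Integrating over $\tau$ and using $\Phi(\tau v)\le\tau\Phi(v)$ then gives the upper bound in ii). The last two parts prove the lower bound for $\Plip$.

\emph{Part 1: Reduction to a deterministic sum.} Let $v:=\tau/(s^dn)$. Since $\Ex\le1$, we may assume $v\le1$. For a cell $A$ with $p_A:=P_X(A)>0$ let
\[
\delta_A:=\inf_{A\cap X}\Delta,\qquad\nu_A:=\int_Ag\,dP_X .
\]
On $A\cap X$ we have $\Delta\le\delta_A+s$. By (MNE), the cells with $\delta_A\le s$ thus contribute at most $c(2s)^\beta$ to the excess risk.

Now let $\delta_A>s$. Then $A\cap X$ lies in $X_1$ or in $X_{-1}$, and (LC) gives $\nu_A\ge p_A\delta_A^\gamma/c$. The cell contributes at most $R_A:=\nu_A\eins_{\{S_A\le0\}}$, where $S_A:=\sum_iy_if^*(x_i)\eins_A(x_i)$. Each summand equals $\pm1$ with probability $(p_A\pm\nu_A)/2$ and is zero otherwise. As usual for partitioning rules, cf.\ \cite{KoKr07,CGTW24}, we apply an exponential bound on each cell:
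\[
P^n(S_A\le0)\le\inf_{\lambda\ge0}\E e^{-\lambda S_A}
=\Big(1-p_A+\sqrt{p_A^2-\nu_A^2}\Big)^n\le e^{-\tau z_A^2/2},
\qquad z_A:=\nu_A\sqrt{\frac{n}{\tau p_A}} .
\]
Put
\begin{equation}\label{eq:ell}
\ell_A:=\frac{\nu_A}{\max\{z_A,z_A^2\}}\le\min\Big\{\sqrt{\frac{\tau p_A}{n}},\ \frac{c\tau}{n\delta_A^\gamma}\Big\},
\qquad\ell:=\sum_{\delta_A>s}\ell_A .
\end{equation}
Since $\max\{z,z^2\}-z^2\le1/4$, we have $\E\exp(\tau R_A/(2\ell_A))\le1+e^{\tau/8}\le2e^{\tau/8}$. By convexity, with weights $\ell_A/\ell$, the same bound holds for $\E\exp(\tau\sum_AR_A/(2\ell))$. Markov's inequality and $2e^{\tau/8-2\tau}\le e^{-\tau}$ now show that, with probability at least $1-e^{-\tau}$,
\[
\Ex(h_{D,s})\le c(2s)^\beta+4\ell .
\]

\emph{Part 2: Summation over the layers.} Let $t\in[s,1]$. The cells with $s<\delta_A\le t$ have total mass at most $c(2t)^\alpha$, and their number is $\lesssim ts^{-d}$ by Lemma \ref{lem:geo}. For them we use the first bound in \eqref{eq:ell} and the Cauchy--Schwarz inequality. The number of cells with $2^kt<\delta_A\le2^{k+1}t$ is $\lesssim2^kts^{-d}$, and for them we use the second bound. This gives
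\[
\ell\lesssim\eins_{\{t>s\}}\sqrt{vt^{\alpha+1}}+v\sum_{k\ge0:\,2^kt<2}(2^kt)^{1-\gamma}.
\]
For $\gamma<1$ we take $t:=s$ and obtain $\ell\lesssim v$. For $\gamma\ge1$ we take $t:=\max\{s,t_0\}$ with $t_0:=v^{1/(\alpha+2\gamma-1)}$. The first term is then at most $v^{(\alpha+\gamma)/(\alpha+2\gamma-1)}$. The second is $\lesssim vt_0^{1-\gamma}$ for $\gamma>1$ and $\lesssim v\log(e/t_0)$ for $\gamma=1$. In all cases $\ell\lesssim\Phi(v)$.

\emph{Part 3: The lower bound $s^\beta$.} Let $z$ be the center of the cell containing $0$, and let $e_d$ be the last unit vector. We give mass $s^\alpha/4$ to each of the points $z\pm(s/4)e_d$ and set $2\eta-1:=\pm s^{\beta-\alpha}$ there. The remaining mass is placed at $e_d$. Away from the first two points we set $\eta:=1$ above, $\eta:=1/2$ on, and $\eta:=0$ below the hyperplane through $z$ orthogonal to $e_d$. Then $\Delta=s/4$ at the two points and $\Delta(e_d)\in[1/2,3/2]$. Using \eqref{eq:norm} we see that $P\in\Plip$. Every function that is constant on the cell has excess risk at least $s^\beta/4$.

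\emph{Part 4: The lower bound $\Phi(v)$ for $v:=1/(s^dn)$.} By Part 3 we may assume $s\le1/32$. Let $I:=\{j\ge2:2^{-j}\ge8s\}$. For $j\in I$ let $\Z_j$ be the set of centers of the cells contained in the slab $(-1,1)^{d-1}\times(-2^{-j},-2^{-j-1})$. These cells cover the points whose distance to the complement of the slab exceeds $s$. Hence $|\Z_j|\ge2^{-j-2}s^{-d}$. We apply Lemma \ref{lem:atoms} with
\[
\eps_j:=2^{-j\gamma-1},\qquad\mu_j:=\frac a4\min\{2^{-j\alpha},v2^{j(2\gamma-1)}\}.
\]
Its conditions hold, since $n\mu_j\eps_j^2\le2^{-j-5}s^{-d}$. We take $\sigma\equiv-1$ and the version of $\eta$ that, away from the atoms, is $1$ above, $1/2$ on, and $0$ below the hyperplane $\mathbb{R}^{d-1}\times\{0\}$. Then $P_\sigma\in\Plip$ by Lemma \ref{lem:atoms} i).

Let $S$ be the sum of the labels observed at $z\in\Z_j$, so that $h_{D,s}(z)=\sign S$. Let $\sigma'$ arise from $\sigma$ by changing the sign at $z$. By symmetry and Lemma \ref{lem:atoms} ii),
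\[
2P_\sigma^n(S\ge0)\ge P_\sigma^n(S\ge0)+P^n_{\sigma'}(S<0)\ge1/2 .
\]
Therefore, under $P_\sigma$, the expected excess risk is at least
\[
\frac14\sum_{j\in I}\mu_j\eps_j\asymp\Sigma:=\sum_{j\in I}\min\{2^{-j(\alpha+\gamma)},v2^{j(\gamma-1)}\}.
\]
It remains to show $\Phi(v)\lesssim\Sigma+s^\beta$. The term $j=2$ gives $\Sigma\gtrsim\min\{1,v\}$. This settles the case $\gamma<1$, and also the case $\gamma\ge1$ with $t_0:=v^{1/(\alpha+2\gamma-1)}>1/32$.

In the remaining case $t:=\max\{s,t_0\}\le1/32$, and the terms with $2^{-j}\ge8t$ equal $v2^{j(\gamma-1)}$. Hence $\Sigma\gtrsim vt^{1-\gamma}$ for $\gamma>1$ and $\Sigma\gtrsim v\log(1/t)$ for $\gamma=1$. If $t_0\ge s$, this means $\Sigma\gtrsim\Phi(v)$. If $t_0<s$ and $\gamma>1$, then $\Phi(v)=t_0^{\alpha+\gamma}\le s^\beta$. If $t_0<s$ and $\gamma=1$, then
\[
\Phi(v)=v\log(e/s^{\alpha+1})+v\log(s^{\alpha+1}/v)\lesssim v\log(1/s)+s^{\alpha+1}\lesssim\Sigma+s^\beta ,
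\]
which completes the proof.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:hist}}
Let $r:=r^H_n$ and $s_n:=r^{1/\beta}$. Then $\Phi(1/(s_n^dn))\asymp r=s_n^\beta$. The two terms in Theorem \ref{thm:hist} ii) are monotone in $s$ in opposite directions, which proves the first assertion.

For the second we may assume that $n$ is large. Then $U_n$ contains a number $1/s$ with $s\asymp s_n$, and Theorem \ref{thm:hist} i) gives $\Ex(h_{D_1,s})\lesssim\tau r$ with probability at least $1-e^{-\tau}$. By Lemma \ref{lem:rel} ii) and \eqref{eq:W} there is a $u\ge1$ with $u\asymp r^{\theta-1}$ and $W_P(u)\le r$, where $\theta=\alpha/(\alpha+\gamma)$. Since $1/\rho_H-(2-\theta)\ge(d-1)/(\alpha+\gamma)>0$, we have $u(1+\log|U_n|)/n\lesssim r$. It remains to apply Lemma \ref{lem:select} to $D_2$, conditionally on $D_1$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:dev}}
We write $\xi_i:=y_if^*(x_i)$, $g_i:=g(x_i)$, $\omega_i:=\omega_u(x_i)$ and $\kappa:=2^{d+1}$. For $f\colon X\to Y$ let $B_f:=\{i:f(x_i)\ne f^*(x_i)\}$. Then
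\[
n\big(\RD(f)-\RD(f^*)\big)=\sum_{i\in B_f}\xi_i .
\]

\emph{Part 1: The labels.} In this part we condition on $x_1,\dots,x_n$, which fixes all $w(Q)$. The $\xi_i$ are then independent, take values in $\{-1,1\}$, and have means $g_i$. Hoeffding's lemma and $g_i+\omega_i\ge1/u$ give, for $\lambda>0$ and either sign,
\begin{equation}\label{eq:hoeff}
\E\exp\Big(\lambda\Big[\pm(\xi_i-g_i)-\frac{g_i+\omega_i}2\Big]\Big)\le\exp\Big(\frac\lambda2\Big(\lambda-\frac1u\Big)\Big).
\end{equation}
Put $\zeta_i:=g_i-\xi_i-(g_i+\omega_i)/2$. For a dyadic cube $Q$ and $k\ge0$ define recursively
\begin{align*}
V_0(Q)&:=\max_{y\in Y}\sum_{i:\,x_i\in Q,\ f^*(x_i)\ne y}\zeta_i,\\
V_{k+1}(Q)&:=\max\Big\{V_0(Q),\ \sum_{Q'\text{ child of }Q}V_k(Q')-\kappa w(Q)\Big\}.
\end{align*}
By induction, $V_k(X)$ is the maximum of $\sum_{i\in B_f}\zeta_i-\kappa\sum_{Q\in T}w(Q)$ over all trees $T$ whose cubes have level less than $k$ and all $f\in\F_T$. We claim that
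\begin{equation}\label{eq:claim}
\E\exp\big(V_k(Q)/w(Q)\big)\le4\quad\text{for all $Q$ and $k$.}
\end{equation}

To see this, apply \eqref{eq:hoeff} with $\lambda=1/w(Q)$ to the at most $N(Q)$ terms of one of the two sums in $V_0(Q)$. If $w(Q)=u$, the product of the bounds is $1$. Otherwise $w(Q)^2\ge N(Q)$, and the product is at most $\sqrt e$. Hence $\E\exp(V_0(Q)/w(Q))\le2\sqrt e$.

Suppose that \eqref{eq:claim} holds for some $k$ and all cubes. For a child $Q'$ of $Q$ we have $w(Q')\le w(Q)$, so Jensen's inequality gives $\E\exp(V_k(Q')/w(Q))\le4$. The variables $V_k(Q')$ for the $2^d$ children depend on disjoint sets of labels and are therefore independent. Thus
\[
\E\exp\big(V_{k+1}(Q)/w(Q)\big)\le2\sqrt e+e^{-\kappa}4^{2^d}=2\sqrt e+(4/e^2)^{2^d}<4,
\]
which proves \eqref{eq:claim}.

Since $V_k(X)$ increases with $k$ and $w(X)\le u$, monotone convergence and Markov's inequality give $\sup_kV_k(X)\le\tau u$ with probability at least $1-4e^{-\tau}$. On this event all $T$ and $f\in\F_T$ satisfy
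\begin{equation}\label{eq:labels}
\frac12\sum_{i\in B_f}g_i\le\sum_{i\in B_f}\xi_i+\frac12\sum_{i=1}^n\omega_i+\kappa\sum_{Q\in T}w(Q)+\tau u .
\end{equation}

\emph{Part 2: The inputs.} Since $e^{-t}\le1-t/2$ on $[0,1]$, every fixed $f$ satisfies
\begin{equation}\label{eq:design}
\E\exp\Big(\frac n2\Ex(f)-\sum_{i\in B_f}g_i\Big)\le1 .
\end{equation}
Let $K_k$ be the sum of $e^{-\kappa|T|}$ over all pairs $(T,f)$ such that $f\in\F_T$ and the cubes of $T$ have level less than $k$. Then $K_0=2$ and $K_{k+1}=2+e^{-\kappa}K_k^{2^d}$, so $K_k\le4$ for all $k$. By \eqref{eq:design} and a union bound, with probability at least $1-4e^{-\tau}$ all $T$ and $f\in\F_T$ satisfy
\begin{equation}\label{eq:inputs}
\frac n2\Ex(f)\le\sum_{i\in B_f}g_i+\kappa|T|+\tau .
\end{equation}
We divide \eqref{eq:inputs} by $2$ and insert \eqref{eq:labels}. Since $w\ge1$, $u\ge1$ and $3\kappa/2=3\cdot2^d$, this gives \eqref{eq:dev}.
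\end{proofof}

\begin{proofof}{Theorem \ref{thm:oracle}}
We keep the notation of the previous proof and fix $T$ and $f\in\F_T$. We use that $e^t\le1+2t$ on $[0,1]$.

\emph{Part 1: A bound with the empirical penalty.} On the event of Lemma \ref{lem:dev}, the minimizing property of $f_{D,u}$ gives
\[
\frac n4\Ex(f_{D,u})\le\sum_{i\in B_f}\xi_i+n\pen_{D,u}(T)+\frac12\sum_{i=1}^n\omega_i+\frac32\tau u .
\]
By \eqref{eq:hoeff} with $\lambda=1/u$ we have, with probability at least $1-e^{-\tau}$,
\[
\sum_{i\in B_f}\xi_i\le\frac32\sum_{i\in B_f}g_i+\frac12\sum_{i=1}^n\omega_i+\tau u .
\]
The i.i.d.\ variables $g_i\eins_{\{i\in B_f\}}+\frac23\omega_i$ take values in $[0,1]$. The exponential moment of their sum is therefore at most $\exp(2n\Ex(f)+\frac43nW_P(u))$. So, with probability at least $1-e^{-\tau}$,
\[
\frac32\sum_{i\in B_f}g_i+\sum_{i=1}^n\omega_i\le3n\Ex(f)+2nW_P(u)+\frac32\tau .
\]
Together these three inequalities show that, with probability at least $1-10e^{-\tau}$,
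\[
\Ex(f_{D,u})\le12\,\Ex(f)+4\pen_{D,u}(T)+8W_P(u)+\frac{16\tau u}n .
\]

\emph{Part 2: The penalty.} Let $\bar w(Q):=\min\{u,\sqrt{\max\{nP_X(Q),1\}}\}$. If $\bar w(Q)=u$, then $w(Q)/\bar w(Q)\le1$. Otherwise $w(Q)/\bar w(Q)\le1+N(Q)/\bar w(Q)^2$ and
\[
\E\exp\big(N(Q)/\bar w(Q)^2\big)\le\exp\big(2nP_X(Q)/\bar w(Q)^2\big)\le e^2 .
\]
In both cases $\E\exp(w(Q)/\bar w(Q))\le e^3$. For $T\ne\emptyset$, convexity gives $\E\exp(\pen_{D,u}(T)/\pen_{P,u}(T))\le e^3$. Hence $\pen_{D,u}(T)\le(\tau+3)\pen_{P,u}(T)\le4\tau\pen_{P,u}(T)$ with probability at least $1-e^{-\tau}$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:rate}}
Since $\Ex\le1$, we may assume that $n$ is large. Let $r:=n^{-\rho}$, where
\[
\frac1\rho:=\begin{cases}2+(m-\alpha)/\beta&\text{if }\alpha\le m,\\ 2-\theta+\theta m/\alpha&\text{if }\alpha>m.\end{cases}
\]
Then $r_n=r\log n$ if $\alpha=m>\theta\beta$, and $r_n=r$ otherwise. From $\alpha\le\beta$ and $\theta\le1$ we get
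\begin{equation}\label{eq:rho}
1/\rho\ge1+m/\beta\qquad\text{and}\qquad1/\rho\ge2-\theta .
\end{equation}
The second inequality is strict unless $\alpha=m$ and $\theta=0$. Let $u$ be the smallest power of two with $u\ge cr^{\theta-1}$. Then $W_P(u)\le r$ by \eqref{eq:W}, and $u\in U_n$ for large $n$ because $\rho<1$. Since $1/n=r^{1/\rho}$, we have $u/n\lesssim r\cdot r^{1/\rho-(2-\theta)}$. In the exceptional case $r_n=r\log n$, so in all cases
\begin{equation}\label{eq:val}
u(1+\log|U_n|)/n\lesssim r_n .
\end{equation}

\emph{Part 1: The comparison tree.} Let $J$ be the smallest integer with $2^{-J\beta}\le r$, so that $2^J\le2r^{-1/\beta}$. Let $T$ be the set of mixed cubes of level less than $J$. This is a tree, since the parent of a mixed cube is mixed. On each leaf $Q$ let $f:=\sign\int_Q(2\eta-1)\,dP_X$. Leaves that are not mixed do not contribute to $\Ex(f)$, and mixed leaves have level $J$. So \eqref{eq:mixed} and (MNE) give
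\[
\Ex(f)\le c2^{(1-J)\beta}\lesssim r .
\]

\emph{Part 2: Its penalty.} By (BC), \eqref{eq:mixed} and (ME), there are at most $c2^{jm}$ mixed cubes of level $j$, and their total mass is at most $c2^{(1-j)\alpha}$. By the Cauchy--Schwarz inequality, the sum of $\sqrt{P_X(Q)}$ over these cubes is $\lesssim2^{j(m-\alpha)/2}$. For the sample size $\lceil n/2\rceil$ we obtain
\[
\pen_{P,u}(T)\lesssim\frac{2^{Jm}}n+\Sigma,\qquad
\Sigma:=\sum_{j=0}^{J-1}\min\Big\{\frac{u2^{jm}}n,\ \frac{2^{j(m-\alpha)/2}}{\sqrt n}\Big\}.
\]
By \eqref{eq:rho} we have $2^{Jm}/n\lesssim r^{1/\rho-m/\beta}\le r$. For $\Sigma$ there are four cases.
\begin{itemize}
\item If $\alpha<m$, the second terms give $\Sigma\lesssim r^{\frac1{2\rho}-\frac{m-\alpha}{2\beta}}=r$.
\item If $\alpha=m>\theta\beta$, the second terms give $\Sigma\le J/\sqrt n\lesssim r\log n$.
\item If $\alpha=m=\theta\beta$, the first terms give $\Sigma\lesssim r^{(\theta-1)-m/\beta+2}=r$.
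\item If $\alpha>m$, we use the first term for $2^j\le r^{-\theta/\alpha}$ and the second for all other $j$. Both sums are geometric, and
\[
\Sigma\lesssim r^{(\theta-1)-\frac{\theta m}\alpha+\frac1\rho}+r^{\frac{\theta(\alpha-m)}{2\alpha}+\frac1{2\rho}}=2r .
\]
\end{itemize}
Hence $\pen_{P,u}(T)\lesssim r_n$.

\emph{Part 3: Conclusion.} Theorem \ref{thm:oracle}, applied to $D_1$, and \eqref{eq:val} give $\Ex(f_{D_1,u})\lesssim\tau r_n$ with probability at least $1-11e^{-\tau}$. Conditionally on $D_1$ we apply Lemma \ref{lem:select} to $D_2$, with the same $u$. By \eqref{eq:val} this gives $\Ex(\hat f_D)\lesssim\tau r_n$ with probability at least $1-15e^{-\tau}$. Integration over $\tau$ yields the bound in expectation.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:minimax}}
Let $m:=d-1$. The upper bounds follow from Theorem \ref{thm:rate} and Lemma \ref{lem:rel} ii). For the lower bounds we use Lemma \ref{lem:atoms}, always with $\mu_j:=a2^{-j\alpha}$. We write points of $X$ as $x=(x',x^{(d)})$ with $x'\in[-1,1]^m$. Let $\Gamma_j$ be the set of centers of the $2^{jm}$ cubes of radius $2^{-j}$ that tile $[-1,1]^m$.

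\emph{Part 1: Lipschitz graphs.} As in \cite{MaTs99,GaPe25}, we perturb a flat boundary by bumps. Suppose that all atoms have the form $z=(z',0)$, and that the open balls of radius $2^{-j}$ around $z'$, for $j\in I$ and $z\in\Z_j$, are pairwise disjoint. Define
\[
G_\sigma(x'):=-\sum_{j\in I}\sum_{z\in\Z_j}\sigma_z\big(2^{-j}-\|x'-z'\|_\infty\big)_+ .
\]
This function is $1$-Lipschitz, and $|G_\sigma|\le1/4$. Away from the atoms we set $\eta:=1$ above, $\eta:=1/2$ on, and $\eta:=0$ below its graph. The function $x\mapsto x^{(d)}-G_\sigma(x')$ is $2$-Lipschitz and equals $\sigma_z2^{-j}$ at $z\in\Z_j$. So each atom lies on the correct side, $\Delta(z)\in[2^{-j-1},2^{-j}]$, and $\Delta(e_d)\in[3/4,2]$. Moreover, $\{\Delta\le t\}\subset\{|x^{(d)}-G_\sigma(x')|\le2t\}$, and this set has volume at most $2^{d+1}t$. Hence all $P_\sigma$ belong to $\Plip$ as soon as \eqref{eq:cond} holds.

\emph{Part 2: One scale.} Let $b\in[\beta-\alpha,\gamma]$, and let $j$ be the smallest integer with $j\ge2$ and $2^{j(\alpha+2b+m)}\ge n$. We take $I:=\{j\}$, $\Z_j:=\Gamma_j\times\{0\}$ and $\eps_j:=2^{-jb-1}$. Then \eqref{eq:cond} holds, and Part 1 and Lemma \ref{lem:atoms} iii) give
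\[
\mathfrak M_n(\Plip)\ge\frac a82^{-j(\alpha+b)}\gtrsim n^{-\frac{\alpha+b}{\alpha+2b+m}} .
\]
The choices $b=\beta-\alpha$ and $b=\gamma$ give the first and the third case of \eqref{eq:main}. This proves ii), and it proves i) outside the critical case.

\emph{Part 3: Many scales.} Let $\alpha=m$ and $\beta<\alpha+\gamma$. By Part 2 we may assume that $n$ is large. Fix $b:=(\beta-\alpha+\gamma)/2$ and put
\[
I:=\big\{j:\ n^{\frac1{2(m+b)}}\le2^j\le n^{\frac1{2\beta}}\big\},\qquad k:=|I|\asymp\log n .
\]
Suppose that $2^{jm}/(2k)\le|\Z_j|\le2^{jm}$, and let $2\eps_j:=(|\Z_j|2^{jm}/n)^{1/2}$. Then $n\mu_j\eps_j^2=a|\Z_j|/4\le|\Z_j|/8$, and for large $n$
\[
2^{-j\gamma}\le\frac{2^{-jb}}{\sqrt{2k}}\le\frac{2^{jm}}{\sqrt{2kn}}\le2\eps_j\le\frac{2^{jm}}{\sqrt n}\le2^{-j(\beta-\alpha)} .
\]
The first inequality holds because $2^{j(\gamma-b)}$ is at least a positive power of $n$. So \eqref{eq:cond} is satisfied, and Lemma \ref{lem:atoms} iii) gives the lower bound
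\begin{equation}\label{eq:multi}
\frac{a}{8\sqrt n}\sum_{j\in I}\big(|\Z_j|2^{-jm}\big)^{1/2}.
\end{equation}

To prove iii), we cut $[-1,1]^m$ along the first coordinate into $k$ slabs of equal width, one for each $j\in I$. For large $n$ we have $2^j\ge k$. The slab of $j$ then contains $\lfloor2^j/k\rfloor2^{j(m-1)}\ge2^{jm}/(2k)$ disjoint open balls of radius $2^{-j}$. Their centers, with last coordinate $0$, form $\Z_j$. By Part 1 and \eqref{eq:multi} we get $\mathfrak M_n(\Plip)\gtrsim\sqrt{k/n}$.

To prove i), we take $\Z_j:=\Gamma_j\times\{2^{-j}\}$. The closed balls of radius $2^{-j-2}$ around the points $z\in\Z_j$, $j\in I$, are pairwise disjoint and lie in $\{0<x^{(d)}\le5/16\}$. Away from the atoms we set $\eta:=0$ on $\{x^{(d)}<0\}$ and on the balls with $\sigma_z=-1$, and $\eta:=1$ elsewhere. Then $\Delta(z)\in[2^{-j-2},2^{-j}]$ for $z\in\Z_j$ and $\Delta(e_d)\in[1/2,1]$, so Lemma \ref{lem:atoms} i) applies.

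It remains to check (BC). Every mixed cube contains an atom. For $i\ge1$, the sets $\Z_j$ with $j\ge i$ lie in a single layer of $2^{im}$ cubes of level $i$. The number of other atoms is at most $1+\sum_{j<i}2^{jm}\le2\cdot2^{im}$. Hence there are at most $3\cdot2^{im}$ mixed cubes of level $i$, and $P_\sigma\in\Pbox$. Now \eqref{eq:multi} gives $\mathfrak M_n(\Pbox)\gtrsim k/\sqrt n$.
\end{proofof}

\appendix
\section{Appendix}

The first lemma is a variant of the usual oracle inequality for finite classes, see \cite[Theorem 7.2]{StCh08}.

\begin{lemma}\label{lem:select}
Let $\F$ be a finite set of measurable functions $X\to Y$, and let $\hat f$ minimize $\RD$ over $\F$. For all $u,\tau\ge1$ we have, with probability at least $1-4e^{-\tau}$,
\[
\Ex(\hat f)\le12\min_{f\in\F}\Ex(f)+8W_P(u)+\frac{16(\tau+\log|\F|)u}{n}.
\]
\end{lemma}

\begin{proof}
Let $\tau':=\tau+\log|\F|$. We apply \eqref{eq:hoeff} with $\lambda=1/u$ and \eqref{eq:design} to each $f\in\F$. By a union bound, with probability at least $1-2e^{-\tau}$, the inequalities \eqref{eq:labels} and \eqref{eq:inputs} hold for all $f\in\F$, with $\tau'$ in place of $\tau$ and without the terms involving $T$. Hence so does \eqref{eq:dev}. Part 1 of the proof of Theorem \ref{thm:oracle}, applied to a minimizer of $\Ex$ over $\F$, now gives the assertion.
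\end{proof}

The second lemma is Assouad's hypercube argument, see \cite[Section 2.7.2]{Ts09} and \cite{AuTs07}, with atoms on several scales.

\begin{lemma}\label{lem:atoms}
Assume \eqref{eq:norm} and $c\ge\max\{4^\beta,2^\gamma,2\}$, and let $a:=(1-2^{-\alpha})/2$. Let $I\subset\{2,3,\dots\}$ be finite. For $j\in I$ let $\Z_j\subset X\setminus\{e_d\}$ be disjoint, finite and non-empty sets, and let $\mu_j,\eps_j>0$ satisfy
\begin{equation}\label{eq:cond}
\mu_j\le a2^{-j\alpha},\qquad2^{-j\gamma}\le2\eps_j\le2^{-j(\beta-\alpha)},\qquad n\mu_j\eps_j^2\le|\Z_j|/8 .
\end{equation}
Let $P_X$ give mass $\mu_j/|\Z_j|$ to each point of $\Z_j$ and the remaining mass to $e_d$. For a family of signs $\sigma=(\sigma_z)$, define $P_\sigma$ by $2\eta(z)-1:=\sigma_z\eps_j$ for $z\in\Z_j$ and $\eta(e_d):=1$.
\begin{itemize}
\item[i)] If a version of $\eta$ satisfies $\Delta\in[2^{-j-2},2^{-j}]$ on each $\Z_j$ and $\Delta(e_d)\in[1/4,2]$, then it satisfies (ME), (MNE) and (LC).
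\item[ii)] If $\sigma$ and $\sigma'$ differ at exactly one point, then $P_\sigma^n(E)+P_{\sigma'}^n(E^c)\ge1/2$ for every event $E$.
\item[iii)] Every learning method satisfies $\max_\sigma\E\,\mathcal E_{P_\sigma}(f_D)\ge\frac14\sum_{j\in I}\mu_j\eps_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_j\mu_j\le1/2$ and $\eps_j\le1/2$, so $P_\sigma$ is well defined.

i) For $t\ge1/4$, (ME) and (MNE) hold because $c\ge4^\beta\ge4^\alpha$. For $t<1/4$, the set $\{\Delta\le t\}$ contains only atoms from sets $\Z_j$ with $2^{-j}\le4t$. Summing $\mu_j\le a2^{-j\alpha}$ and $\mu_j\eps_j\le a2^{-j\beta}$ over these $j$ gives the bounds $(4t)^\alpha$ and $(4t)^\beta$. Finally, $\Delta^\gamma\le2\eps_j$ on $\Z_j$ and $\Delta(e_d)^\gamma\le2^\gamma$, which gives (LC).

ii) If the point belongs to $\Z_j$, the Kullback--Leibler divergence between $P_\sigma^n$ and $P_{\sigma'}^n$ is
\[
\frac{n\mu_j}{|\Z_j|}\,\eps_j\log\frac{1+\eps_j}{1-\eps_j}\le\frac{4n\mu_j\eps_j^2}{|\Z_j|}\le\frac12 .
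\]
By Pinsker's inequality, their total variation distance is at most $1/2$.

iii) By ii), for each $z$ the average of $P_\sigma^n(f_D(z)\ne\sigma_z)$ over all $\sigma$ is at least $1/4$. An error at $z\in\Z_j$ adds $\mu_j\eps_j/|\Z_j|$ to the excess risk. Summing over $z$ gives the assertion.
\end{proof}

\end{document}
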